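\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\uHom}{\underline{\Hom}}

\title[A short proof of the Etingof-Hu theorem]
{A short proof of the Etingof-Hu theorem on Lie algebra cohomology in the Verlinde category}
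\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a linearly reductive Lie algebra in the category $\Ver_p^+$,
$p\geq5$. Etingof and Hu showed that its Chevalley-Eilenberg cohomology is an
exterior Hopf algebra, with a generator of degree $m$ for each summand $L_m$ of
$\g$, and computed the cohomology of every finite $\g$-module. We give a short
self-contained proof. The group scheme $\exp(\g)$ is an affine space without
classical coordinates, and we show that a polynomial map between such spaces
acts on de Rham cohomology through its linear part. This yields the canonical
generators and their primitivity at once. No spectral sequence is used, and the
PBW theorem in $\Ver_p$ is not assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact connected Lie group has the real cohomology of a product of
odd-dimensional spheres \cite{Hop41}, and this cohomology can be computed from
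its Lie algebra \cite{CE48}. Etingof and Hu \cite{EH26} found the counterpart of
these facts for linearly reductive Lie algebras in the Verlinde category, a class
studied in \cite[Section~4]{CEO24}. Our goal is to give a simpler proof of their
theorem, by writing the group itself as a product of schemes that behave like
odd-dimensional spheres.

We work over an algebraically closed field $\kk$ of characteristic $p\geq5$. The
Jordan blocks of sizes $1,\dots,p-1$ give the simple objects
$L_1=\one,\dots,L_{p-1}$ of the semisimplification $\Ver_p$ of
$\Rep_\kk(\mathbb Z/p)$. Those of odd index span a tensor subcategory
$\Ver_p^+$. For $X\in\Ver_p^+$ write
\[
 X_m:=\Hom(L_m,X),\qquad
 E_X:=\bigoplus_{m\in I}X_m^{(1)}[m],\qquad I:=\{3,5,\dots,p-2\},
\]
where $X_m^{(1)}[m]$ is the Frobenius twist of the vector space $X_m$, placed in
degree $m$. The object $X$ is \emph{invariantless} when $X_1=0$. We regard vector
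spaces as sums of copies of $\one$, and grade $E_X^*$ by the same degrees as $E_X$.

Let $\g$ be a Lie algebra in $\Ver_p^+$ that is \emph{linearly reductive}: every
finite $\g$-module, meaning one of finite length in $\Ver_p^+$, is semisimple.
Then $\g$ is invariantless (Proposition~\ref{prop:invariantless}), $U(\g)$ is
finite, and $G=\exp(\g):=\Spec U(\g)^*$ is a finite group scheme. We denote
Chevalley-Eilenberg cohomology and homology by $H^\bullet_\CE$ and
$H_\bullet^\CE$, omitting trivial coefficients.

\begin{theorem}[Main theorem, {\cite[Theorem~1.1]{EH26}}]\label{thm:main}
For a linearly reductive Lie algebra $\g$ in $\Ver_p^+$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item Left-invariant forms identify $H^\bullet_\CE(\g)$ with the graded Hopf
algebra $H^\bullet_\dR(G)$, and there are canonical, mutually dual isomorphisms
of graded Hopf algebras
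\[
 H^\bullet_\CE(\g)\cong\wedge^\bullet E_\g^*,\qquad
 H_\bullet^\CE(\g)\cong\wedge^\bullet E_\g .
\]
Invariant cochains and chains are closed, and taking classes gives isomorphisms
\[
 (\wedge^\bullet\g^*)^\g\cong H^\bullet_\CE(\g),\qquad
 (\wedge^\bullet\g)^\g\cong H_\bullet^\CE(\g).
\]
\item There is an isomorphism of graded $H^\bullet_\CE(\g)$-modules
\[
 H^\bullet_\CE(\g,V)\cong\wedge^\bullet E_\g^*\otimes V^\g,
\]
natural in the finite $\g$-module $V$. So a simple module on which $\g$ acts
nontrivially has no cohomology.
\end{enumerate}
In particular, the Poincar\'e polynomial of $H^\bullet_\CE(\g)$ is
$\prod_{m\in I}(1+t^m)^{\dim\g_m}$.
\end{theorem}

Here is the idea of the proof. For $m\in I$, the de Rham cohomology of
$\Spec SL_m$ is spanned by $1$ and a top form $\omega_m$ of degree $m$, like that
of an $m$-sphere \cite{Eti18}. As a scheme, $G$ is a product of such spheres
(cf.\ \cite{Ven19}), so $H^\bullet_\dR(G)$ is an exterior algebra by the
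K\"unneth formula. The new point is that the pullback of $[\omega_m]$ along a map
$G\to\Spec SL_m$ depends only on the differential of that map at the identity,
and does so additively (Proposition~\ref{prop:linear}). Hence the generators do
not depend on the choice of coordinates. They are primitive because the
differential of the group law is addition. Semisimplicity does the rest.

Section~2 collects the preliminaries, Section~3 contains the proof, and Section~4
compares it with earlier work. Only the basic structure of $\Ver_p$, recalled at
the start of Subsection~\ref{sub:powers}, and the usual formalism of algebra in a
symmetric tensor category are taken for granted.

\section{Preliminaries}

A formula written with elements stands for the corresponding equality of
morphisms, with tensor factors reordered by the symmetry. Commutative
differential graded (dg) algebras obey the Koszul sign rule.

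\subsection{Symmetric and exterior powers}\label{sub:powers}

The following facts are standard; see \cite[Section~3]{Ost20}. The category
$\Ver_p$ is semisimple, its objects are self-dual, and the semisimplification
functor is linear and symmetric monoidal. The object $L_{p-1}$ is an odd line:
its square is $\one$ and its self-braiding is $-1$. Finally,
\[
 L_a\otimes L_b\cong\bigoplus_{i=1}^{\min(a,b,p-a,p-b)}L_{|a-b|+2i-1}.
\]
All indices on the right are less than $a+b$. By induction,
\begin{equation}\label{eq:fusion}
 \Hom(L_m,L_{b_1}\otimes\dots\otimes L_{b_n})\neq0,\ \ n\geq2
 \quad\Longrightarrow\quad m<b_1+\dots+b_n.
\end{equation}

For $j<p$, the power $\wedge^j$ is cut out by an idempotent, so it commutes with
semisimplification. Thus for $m\leq p-2$ we have $\wedge^mL_m\cong\one$ and
$\wedge^{m+1}L_m=0$, and all higher powers vanish too. Also
$L_m\cong L_{p-m}\otimes L_{p-1}$, whence
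$S^iL_m\cong\wedge^iL_{p-m}\otimes L_{p-1}^{\otimes i}$. For $m\in I$ the number
$p-m$ is even, and we obtain
\begin{equation}\label{eq:powers}
 S^{p-m}L_m\cong\one\cong\wedge^mL_m,\qquad
 S^iL_m=0\ \ (i>p-m),\qquad \wedge^jL_m=0\ \ (j>m).
\end{equation}

Since $S(X\oplus Y)=SX\otimes SY$, the algebra $SX$ is finite for invariantless
$X\in\Ver_p^+$. Moreover, the determinant pairing between $\wedge^nX^*$ and
$\wedge^nX$ is perfect for all $X\in\Ver_p^+$ (cf.\ \cite[Lemma~2.2]{EH26}).
Indeed, for simple $X$ only degrees $n<p$ occur, where $n!$ is invertible, and
the pairing for a direct sum is the tensor product of those for the summands.

For each $m\in I$ we fix, once and for all, isomorphisms
\[
 \omega_m:\one\xrightarrow{\ \sim\ }S^{p-m}L_m\otimes\wedge^mL_m,
 \qquad L_m\cong L_m^*.
\]
The second one identifies $E_{X^*}$ with $E_X^*$. The isomorphisms in
Theorem~\ref{thm:main} will involve no choices beyond these scalar
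normalizations, which are independent of $\g$.

\subsection{Chevalley-Eilenberg and de Rham complexes}

Let $\g$ be a Lie algebra in $\Ver_p^+$; we use only skew-symmetry and the Jacobi
identity. The cochain complex $C^\bullet(\g)=\wedge^\bullet\g^*$ is the
commutative dg algebra with $(d\xi)(x,y)=-\xi([x,y])$ for $\xi\in\g^*$. The
coadjoint action commutes with $d$, and the chain complex $\wedge^\bullet\g$ is
the dual complex of $\g$-modules. For a $\g$-module $V$, the complex
$C^\bullet(\g,V)=\wedge^\bullet\g^*\otimes V$ is the dg $C^\bullet(\g)$-module
with $(dv)(x)=xv$. We write $V^\g$ for the kernel of $d:V\to\g^*\otimes V$. If
$V$ is a commutative algebra on which $\g$ acts by derivations, then
$C^\bullet(\g,V)$ is a commutative dg algebra.

The de Rham complex $\Omega_A^\bullet=\wedge_A^\bullet\Omega_A^1$ of a
commutative algebra $A$ is the universal commutative dg algebra receiving a
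homomorphism from $A$ in degree zero. Its cohomology is denoted
$H^\bullet_\dR(A)$, or $H^\bullet_\dR(\Spec A)$. The universal property gives
\[
 \Omega^\bullet_{SX}=SX\otimes\wedge^\bullet X,\qquad
 \Omega^\bullet_{A\otimes B}=\Omega_A^\bullet\otimes\Omega_B^\bullet,
\]
and hence the K\"unneth formula
$H^\bullet_\dR(A\otimes B)=H^\bullet_\dR(A)\otimes H^\bullet_\dR(B)$. So a Hopf
algebra structure on $A$ induces one on $H^\bullet_\dR(A)$. We say that
$S^iX\otimes\wedge^jX$ has \emph{weight} $i+j$; the differential preserves weight.

\subsection{Consequences of linear reductivity}

From now on $\g$ is linearly reductive.

\begin{lemma}\label{lem:center}
\textup{(i)} Every $1$-cocycle $\gamma:\g\to V$ with values in a finite module
has the form $x\mapsto xv$ for some $v:\one\to V$.

\textup{(ii)} The center of $\g$ is zero. Hence $\g\to U(\g)$ is injective.
\end{lemma}

\begin{proof}
(i) The rule $x(v,t)=(xv+t\gamma(x),0)$ makes $V\oplus\one$ an extension of the
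trivial module by $V$. A splitting provides $v$.

(ii) Choose a $\g$-linear projection $\pi$ of $\g$ onto its center $\g^\g$. Since
$\pi([x,y])=x\pi(y)=0$, it is a cocycle with values in a module with zero action.
By (i), $\pi=0$. Thus $\ad$ is injective, and it factors through $U(\g)$.
\end{proof}

The next result is \cite[Proposition~2.5]{EH26}. It is built into the hypotheses
of \cite[Theorem~1.1]{EH26}, so a reader who assumes $\g_1=0$ may skip it. We
include a direct proof.

\begin{proposition}\label{prop:invariantless}
One has $\g_1=0$.
\end{proposition}

\begin{proof}
We use Hochschild's identity \cite{Hoc55}: for a derivation $D$ of an ordinary
commutative $\kk$-algebra,
\begin{equation}\label{eq:hochschild}
 D^{p-1}(f^{p-1}Df)=f^{p-1}D^pf-(Df)^p.
\end{equation}
To check it, expand in the polynomial ring $\mathbb Z[f,Df,D^2f,\dots]$:
\[
 pD^{p-1}(f^{p-1}Df)=D^p(f^p)
 =\sum_{i_1+\dots+i_p=p}\frac{p!}{i_1!\cdots i_p!}\,D^{i_1}f\cdots D^{i_p}f.
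\]
Group the indices into orbits under cyclic rotation. The orbits of
$(p,0,\dots,0)$ and $(1,\dots,1)$ contribute $pf^{p-1}D^pf+p!(Df)^p$, and each
other orbit contributes a multiple of $p^2$. Now divide by $p$ and reduce
modulo~$p$.

Let $x\in\g_1$. The derivation $(\ad x)^p$ is a cocycle $\g\to\g$, so it equals
$\ad y$ for some $y\in\g_1$ by Lemma~\ref{lem:center}(i). Let $\g$ act on
$W=\g\otimes\g^*$ through the first factor only, and let $f:\one\to W$ be the
coevaluation. The derivations $x^p$ and $y$ of $SW$ agree on $W$, so they are
equal. The morphism $\g\to S^pW$, $z\mapsto f^{p-1}\cdot zf$, is the cocycle
$f^{p-1}df$, so it has the form $z\mapsto zh$ for some $h:\one\to S^pW$. In the
ordinary commutative algebra $\Hom(\one,SW)$ we get
\[
 x^{p-1}(f^{p-1}\cdot xf)=x^ph=yh=f^{p-1}\cdot yf=f^{p-1}\cdot x^pf.
\]
By \eqref{eq:hochschild}, $(xf)^p=0$. But $xf$ lies in $W_1$, which generates a
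polynomial subalgebra of $SW$ because it is a direct summand of $W$. So $xf=0$.
Under $W_1=\Hom(\g,\g)$ this says that $\ad x=0$, and
Lemma~\ref{lem:center}(ii) gives $x=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{De Rham cohomology of invariantless affine spaces}

Let $m\in I$. By \eqref{eq:powers}, $\omega_m$ is a form of top degree in
$\Omega^\bullet_{SL_m}$, so it is closed. A morphism $f$ from $L_m$ to a
commutative algebra $A$ extends to a homomorphism
$f_*:\Omega^\bullet_{SL_m}\to\Omega^\bullet_A$. Put
\[
 c(f):=[f_*\omega_m]\in\Hom(\one,H^m_\dR(A)).
\]
This class is natural in $A$. Since $\omega_m$ has weight $p$, we have
$c(\lambda f)=\lambda^pc(f)$ for $\lambda\in\kk$.

\begin{lemma}[cf.\ {\cite[Section~5]{Eti18}}]\label{lem:spheres}
Let $X=L_{a_1}\oplus\dots\oplus L_{a_r}$ with all $a_i\in I$, and let
$e_i:L_{a_i}\to SX$ be the inclusions. Then $H^\bullet_\dR(SX)$ is the ordinary
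exterior algebra on $c(e_1),\dots,c(e_r)$.
\end{lemma}

\begin{proof}
By the K\"unneth formula we may take $X=L_m$. Let $\iota$ be the odd derivation
of $\Omega^\bullet_{SX}$ with $\iota(x)=0$ and $\iota(dx)=x$ for $x\in X$. The
derivation $d\iota+\iota d$ is multiplication by the weight, as one sees on
generators. So the components of weights $1,\dots,p-1$ are acyclic. By
\eqref{eq:powers}, the only other components are the copies of $\one$ given by
$1$ in weight $0$ and by $\omega_m$ in weight $p$.
\end{proof}

Suppose that $A\cong SX$ for some invariantless $X\in\Ver_p^+$. Then $A$ has a
unique homomorphism to $\one$, and we denote its kernel by $\fm$. Every morphism
$L_m\to A$ with $m\in I$ lands in $\fm$. The following is the key step.

\begin{proposition}\label{prop:linear}
For such an algebra $A$, the class $c(f)$ is additive in $f:L_m\to\fm$ and
vanishes if $f$ lands in $\fm^2$. It induces an isomorphism of graded algebras
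\[
 \wedge^\bullet E_{\fm/\fm^2}\xrightarrow{\ \sim\ }H^\bullet_\dR(A),
\]
natural with respect to all homomorphisms between such algebras.
\end{proposition}

\begin{proof}
By naturality, it suffices to check additivity for the two inclusions $e_1,e_2$
of $L_m$ into $S(L_m\oplus L_m)$. By Lemma~\ref{lem:spheres}, $c(e_1+e_2)$ is a
linear combination of $c(e_1)$ and $c(e_2)$. Applying the two projections to
$SL_m$ shows that both coefficients are $1$.

Write $A=SX$, with $X$ and $e_i$ as in Lemma~\ref{lem:spheres}. The ideal $\fm^2$
is the sum of the images of the products $e_{i_1}\cdots e_{i_n}$ with $n\geq2$.
As $\Ver_p^+$ is semisimple, a morphism $L_m\to\fm^2$ is a sum of morphisms each
factoring through one such product. By additivity and naturality, it is therefore
enough to prove that $c(f)=0$ for a nonzero morphism
\[
 f:L_m\longrightarrow L_{b_1}\otimes\dots\otimes L_{b_n}
 \subset SL_{b_1}\otimes\dots\otimes SL_{b_n},\qquad n\geq2,\quad b_j\in I.
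\]
Here $f$ has weight $1$ in each tensor factor, so $f_*\omega_m$ has weight $p$ in
each. By \eqref{eq:powers}, the only such forms are the multiples of
$\omega_{b_1}\cdots\omega_{b_n}$. These have degree $b_1+\dots+b_n$, which exceeds
$m$ by \eqref{eq:fusion}. Hence $f_*\omega_m=0$.

Every morphism $L_m\to\fm/\fm^2$ lifts to $\fm$, so $c$ defines natural linear
maps $(\fm/\fm^2)_m^{(1)}\to H^m_\dR(A)$. The degrees $m$ are odd, so these maps
extend to the exterior algebra. The $e_i$ give a basis of $E_{\fm/\fm^2}$, so the
extension is an isomorphism by Lemma~\ref{lem:spheres}.
\end{proof}

\subsection{Coordinates on the group}

Let $U=U(\g)$, a cocommutative Hopf algebra in which $\g$ is primitive. Its
defining relations give a surjection $S\g\to\gr U$. Since $\g$ is invariantless,
$U$ is finite, of length at most that of $S\g$. Let $A=U^*=\mathcal O(G)$, and let
$\fm\subset A$ be the annihilator of $1\in U$. There are two commuting actions of
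$\g$ on $A$ by derivations:
\[
 \langle xa,u\rangle=\langle a,ux\rangle,\qquad
 \langle x*a,u\rangle=-\langle a,xu\rangle .
\]
For each of them the invariants are $\one$, because $U/U\g=\one=U/\g U$. The
complex $C^\bullet(\g,A)$ is always formed using the first action.

\begin{lemma}\label{lem:coordinates}
\textup{(i)} There is an algebra isomorphism $S\g^*\cong A$, and restriction to
$\g$ identifies $\fm/\fm^2$ with $\g^*$.

\textup{(ii)} The dg algebra map $\Omega^\bullet_A\to C^\bullet(\g,A)$ extending
the identity of $A$ is an isomorphism.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:center}(ii), restriction $\fm\to\g^*$ is surjective. Choose
a section and extend it to a homomorphism $\phi:S\g^*\to A$. For $a_i\in\fm$ and
$x_j\in\g$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
 \langle a_1\cdots a_n,\,x_1\cdots x_k\rangle=
 \begin{cases}
 0,&k<n,\\
 \sum_{\sigma\in S_n}\prod_i\langle a_{\sigma(i)},x_i\rangle,&k=n.
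 \end{cases}
\end{equation}
Compose $\phi$ with the maps $A\to(\g^*)^{\otimes k}$ dual to multiplication
$\g^{\otimes k}\to U$. By \eqref{eq:leibniz}, the resulting matrix of morphisms
$S^n\g^*\to(\g^*)^{\otimes k}$ is triangular. Its $n$-th diagonal entry is the
symmetrization $\sum_\sigma\sigma$, which is obtained by successively applying
\[
 d:S^j\g^*\longrightarrow S^{j-1}\g^*\otimes\g^*,\qquad j=n,\dots,1.
\]
These maps are injective, since $H^0_\dR(S\g^*)=\one$ by
Lemma~\ref{lem:spheres}. Hence $\phi$ is injective. The length of $A$ is at most
that of $S\g\cong S\g^*$, so $\phi$ is an isomorphism. In particular
$\fm=\phi(\g^*)\oplus\fm^2$, and restriction kills $\fm^2$ by \eqref{eq:leibniz}.

(ii) Both sides are exterior algebras over $A$ on their components of degree one.
Using $\phi$, the map in degree one becomes an endomorphism of the $A$-module
$A\otimes\g^*$. It is the identity modulo $\fm$, because
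$x\phi(\xi)\equiv\xi(x)$ modulo $\fm$. As $\fm$ is nilpotent by (i), this
endomorphism is invertible.
\end{proof}

Part (ii) is the usual left trivialization of forms on $G$. Under it,
$C^\bullet(\g)\subset C^\bullet(\g,A)$ is the subalgebra of left-invariant forms.

\subsection{End of proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:linear} and Lemma~\ref{lem:coordinates}(i) give an algebra
isomorphism
\begin{equation}\label{eq:group}
 \wedge^\bullet E_\g^*\xrightarrow{\ \sim\ }H^\bullet_\dR(G),
\end{equation}
independent of $\phi$ and natural in $\g$. For $f:L_m\to\fm$, the counit axiom
shows that $\Delta f-f\otimes1-1\otimes f$ lands in $\fm\otimes\fm$. Applying
Proposition~\ref{prop:linear} to $A\otimes A\cong S(\g^*\oplus\g^*)$, we find
\[
 \Delta c(f)=c(\Delta f)=c(f)\otimes1+1\otimes c(f).
\]
So \eqref{eq:group} is an isomorphism of Hopf algebras.

To pass from $G$ to $\g$, we use the following form of averaging.
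\begin{itemize}[leftmargin=2.3em]
\item[($\dagger$)] \emph{Let $K$ be a complex of finite $\g$-modules whose
cohomology objects are sums of copies of $\one$ in $\Ver_p^+$. Then $K^\g\to K$
is a quasi-isomorphism.}
\end{itemize}
Indeed, $H^\bullet(K^\g)=H^\bullet(K)^\g$ by semisimplicity, and the action
$\g\otimes H^\bullet(K)\to H^\bullet(K)$ vanishes because $\Hom(\g,\one)=0$.

\smallskip
\noindent\emph{Trivial coefficients.}
Take $K=C^\bullet(\g,A)$, with $\g$ acting on the factor $A$ alone, by $*$. By
Lemma~\ref{lem:coordinates}(ii) and \eqref{eq:group}, statement ($\dagger$)
applies. It says that the inclusion of dg algebras
\begin{equation}\label{eq:left}
 C^\bullet(\g)\longrightarrow C^\bullet(\g,A)\cong\Omega^\bullet_A
\end{equation}
is a quasi-isomorphism. Thus
$H^\bullet_\CE(\g)\cong H^\bullet_\dR(G)\cong\wedge^\bullet E_\g^*$. Taking dual
Hopf algebras gives $H_\bullet^\CE(\g)\cong\wedge^\bullet E_\g$.

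\smallskip
\noindent\emph{Invariant cochains and chains.}
Now take $K=C^\bullet(\g)$ with the coadjoint action. We have a decomposition of
complexes $K=K^\g\oplus K'$, where $K'$ is the sum of the simple submodules with
nonzero action. By ($\dagger$), $K'$ is acyclic. The composite
$K\to\g^*\otimes K\to K$ of the action and the wedge product equals $2d$, since
both are odd derivations and they agree on $\g^*$; this is Koszul's formula
\cite{Kos50}. So $d$ vanishes on $K^\g$, and $K^\g\cong H^\bullet_\CE(\g)$.
Dually, $\wedge^\bullet\g$ is the direct sum of
$(K^\g)^*=(\wedge^\bullet\g)^\g$, with zero differential, and the acyclic complex
$(K')^*$. This proves (i).

\smallskip
\noindent\emph{Arbitrary coefficients.}
The inclusion $C^\bullet(\g)\otimes V^\g\to C^\bullet(\g,V)$ is
$C^\bullet(\g)$-linear and natural in $V$. For $V=A$ it is the quasi-isomorphism
\eqref{eq:left}. Hence it is a quasi-isomorphism for every direct summand of a
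module $A\otimes Y$, where $Y$ carries the zero action. But any finite module $V$
is such a summand. Indeed, if $Y$ is its underlying object, then
$v\mapsto(u\mapsto uv)$ embeds $V$ in $\uHom(U,Y)=A\otimes Y$, and the embedding
splits by semisimplicity. This proves (ii), and with it the theorem. \qed

\section{Comparison with earlier results}

The proof in \cite{EH26} works with the dg Hopf algebra
$U(\g)\ltimes\wedge^\bullet\g$, which is dual to $\Omega^\bullet_A$. The PBW
theorem of \cite{Eti18} identifies its associated graded with a Koszul complex.
One then proves that a multiplicative spectral sequence degenerates, solves the
extension problem by a lemma on filtered Hopf algebras, and matches the resulting
coproduct with the one coming from $G$. Proposition~\ref{prop:linear} makes these
three steps unnecessary. The de Rham complex depends only on the algebra $A$, so
it is already isomorphic to that of an affine space, and the group law enters
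only through its linear term. We retain from \cite{EH26} the comparison of $\g$
with $G$ by averaging, which goes back to \cite{CE48}, and the treatment of
invariant cochains, with $\Hom(\g,\one)=0$ taking the place of the Cartan
homotopies. The relative version in \cite[Section~6]{EH26} is a separate theorem
and is not considered here.

The computation in Lemma~\ref{lem:spheres}, the use of the Euler homotopy, and
the Frobenius-twisted functoriality for \emph{linear} maps are due to Etingof
\cite[Subsection~2.4 and Section~5]{Eti18}. Proposition~\ref{prop:linear} adds
functoriality for nonlinear maps. The class $c(f)$ is modeled on Cartier's class
$[f^{p-1}df]$ \cite{Car57}. The picture of $G$ as a product of spheres parallels
Serre's decomposition of compact Lie groups at large primes \cite{Ser53}.

The statement of Lemma~\ref{lem:coordinates}(i) is also known: Venkatesh
described the coordinate algebra of every affine group scheme of finite type in
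$\Ver_p$ (\cite{Ven19}; see also \cite[Theorem~2.16]{Ven22}). It is a dual form of
the PBW property, and our proof is the classical pairing of functions with
distributions. This is short here because $\g$ embeds in $U(\g)$ for an
elementary reason. That the kernel of $\g\to U(\g)$ is central, and that
injectivity implies PBW, is noted in \cite[Section~2]{ACE26}, using
\cite[Section~7]{Eti18}. Finally, \cite{EH26} deduces
Proposition~\ref{prop:invariantless} from PBW, Shapiro's lemma and a theorem of
Zassenhaus, whereas the proof above rests on the identity \eqref{eq:hochschild}.

\end{document}
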